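\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Sib}{Sib}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title[Classifying siblings]{The classification problem for the siblings of an $\aleph_0$-categorical structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two relational structures are \emph{siblings} if each embeds into the other. We determine, up to Borel bireducibility, the isomorphism relation on the siblings of every countable $\aleph_0$-categorical relational structure $R$. If $R$ is not monadically stable, this relation is Borel complete. If $R$ is monadically stable of rank $d$ and has more than one sibling, it is the $(d-1)$-st Friedman--Stanley jump of equality on the integers.

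The first half comes from a result which needs no categoricity: every countable relational structure which is not monadically stable has an extension, with the same universal theory, whose siblings form a Borel complete class. In particular, every universal theory in a countable relational language is monadically stable or Borel complete.
\end{abstract}

\maketitle

\section{Introduction}

Two relational structures are \emph{equimorphic}, or \emph{siblings}, when each is isomorphic to a restriction of the other. For pure sets, siblings are isomorphic, by the Cantor--Bernstein theorem. For the chain of rationals, they are all the countable chains which are not scattered. Given $R$, one would like to know what must be added to the information ``$S$ is a sibling of $R$'' in order to identify $S$.

This question has been studied by counting. Thomass\'e \cite{thomasse} conjectured that a countable structure has $1$, $\aleph_0$ or $2^{\aleph_0}$ siblings up to isomorphism; in general other finite values occur \cite{ALTW}. Laflamme, Pouzet, Sauer and Woodrow \cite{LPSW} proved that an $\aleph_0$-categorical structure has one or infinitely many siblings. It has one exactly when it is \emph{finitely partitionable}, that is, when its automorphism group contains the product of the symmetric groups on the blocks of a finite partition. Braunfeld and Laskowski \cite{BLsib} proved that, in a finite signature, a structure which is not cellular has an extension with the same age and $2^{\aleph_0}$ siblings. This strengthens a theorem of Macpherson, Pouzet and Woodrow \cite{MPW}, and gives Thomass\'e's trichotomy for $\aleph_0$-categorical structures of finite signature.

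Counting does not say whether the siblings can be classified. An equivalence relation with infinitely many infinite classes has $2^{\aleph_0}$ siblings, and each is described by the number of its classes of each finite size. The chain of rationals also has $2^{\aleph_0}$ siblings, but they are as hard to classify as all countable structures. Borel reducibility, introduced by Friedman and Stanley \cite{FS}, measures this difference.

Let $=_0$ be equality of integers, $=_1$ equality of sets of integers, $=_2$ equality of countable sets of sets of integers, and so on. A structure is \emph{monadically stable} \cite{BS} if all expansions by unary relations of the models of its theory are stable. Our main result solves the classification problem for all $\aleph_0$-categorical relational structures, whatever their signature.

\begin{theorem}\label{thm:main}
Let $R$ be a countably infinite $\aleph_0$-categorical relational structure.
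\begin{enumerate}[(a)]
\item If $R$ is not monadically stable, isomorphism on the siblings of $R$ is Borel complete.
\item If $R$ is monadically stable, its Lascar rank is an integer $d\geq 1$. Unless $R$ is finitely partitionable, isomorphism on the siblings of $R$ is Borel bireducible with $=_{d-1}$.
\end{enumerate}
The same conclusions hold for the class of all countable structures embeddable into $R$.
\end{theorem}

Thus the possible complexities form a chain of type $\omega+1$:
\[
\text{one class}\ <\ (=_0)\ <\ (=_1)\ <\ (=_2)\ <\ \cdots\ <\ \text{Borel complete}.
\]
Counting separates the first two terms and merges all the others. Every term occurs. An infinite perfect matching gives $=_0$, and $n\geq1$ nested equivalence relations with infinite branching give $=_n$. Neither stability nor rank alone decides the matter: the line graph of $K_{\aleph_0,\aleph_0}$ and the disjoint union of infinitely many infinite cliques are both $\omega$-stable of rank $2$, but the first falls under (a) and the second gives $=_1$. Note that even the alternative ``Borel or Borel complete'' fails for the countable models of a first order theory \cite{URL}.

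Part (a) is a special case of the following.

\begin{theorem}\label{thm:general}
Let $R$ be a countable relational structure of countable signature which is not monadically stable. Then $R$ has a countable extension $R'$, contained in an elementary extension of $R$, such that isomorphism on the siblings of $R'$ is Borel complete.
\end{theorem}

Consequently, the countable models of a universal theory in a countable relational language form a Borel complete class as soon as one of them is not monadically stable. For chains and for graphs this is due to Friedman and Stanley. If the signature is finite and $R$ is universal for its age, one may take $R'=R$.

\subsection{An outline of the argument}

A structure which is not monadically stable encodes all graphs with the help of unary relations and parameters. Our siblings have neither. Moreover each of them contains a copy of $R$, which may imitate any finite part of a code, and which an isomorphism need not respect. When one only counts, finitely many parameters are harmless, since they can be chosen in countably many ways. A Borel reduction has to separate every pair of non-isomorphic graphs.

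We use the labelled tree which Friedman and Stanley attach to a graph, and represent each node by a finite set, its \emph{marker}. If one structure carries two such systems of markers, the symmetries of each tree permute the markers of the other. This forces the two systems to agree above some node, and the part of the tree above any node determines the graph.

Markers are produced in two ways. If a quantifier-free formula has the order property, they are finite intervals of a chain. The idea of recovering a chain, over finitely many parameters, from tuples of minimal length is taken from \cite[Section 3]{BLsib}. Otherwise, we start from a configuration found by Braunfeld and Laskowski \cite{BLex}. It allows us to copy any tree with bounded distortion of distances, and the markers are long paths.

For monadically stable structures we use the description of their automorphism groups due to Lachlan \cite{lachlan} and Bodor \cite{bodor}. A sibling decomposes into pieces of smaller depth, but only over parameters. A Cantor--Bendixson analysis replaces the parameters by a finite canonical set of limits of parameters. This gives the exact upper bound.

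\subsection{Plan of the paper}
Section \ref{sec:basic} contains the definitions and the results that we quote. Section \ref{sec:markers} gives the criterion for Borel completeness. It is applied in Sections \ref{sec:order} and \ref{sec:stable}. Monadically stable structures are treated in Section \ref{sec:ms}. The two theorems are deduced in Section \ref{sec:proof}, and Section \ref{sec:conclusion} lists some problems.

\section{Basic definitions}\label{sec:basic}

Signatures are relational and countable. This is no restriction in Theorem \ref{thm:main}, since an $\aleph_0$-categorical structure has only countably many distinct relations. We identify a subset of a structure with the restriction to it. A \emph{local isomorphism} is an isomorphism between two restrictions. Unless stated otherwise, \emph{type} means quantifier-free type, and $\bar x\equiv_A\bar y$ means that $\bar x$ and $\bar y$ have the same type over $A$.

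\subsection{Products of types}\label{sub:products}

The next construction will be used twice. Let $A$ and $U$ be disjoint subsets of a structure and let $r\leq\infty$. Suppose that each element of $U$ is given a non-empty finite set, its \emph{support}; the support of a tuple is the union of the supports of its entries. We consider finite tuples of at most $r$ distinct elements of $U$, and assume:
\begin{enumerate}[({I}1)]
\item every tuple has the same type over $A$ as a tuple whose support avoids a prescribed finite set;
\item if $\bar x\equiv_A\bar x'$ and the support of $\bar y$ avoids those of $\bar x$ and $\bar x'$, then $\bar x\bar y\equiv_A\bar x'\bar y$.
\end{enumerate}
Let $\Sigma$ be the set of types over $A$ of these tuples. Take a partition of at most $r$ coordinates, and a member of $\Sigma$ for each part. Their \emph{product} is the type of a tuple whose parts realize these types and have pairwise disjoint supports. Such a tuple exists by (I1). Its type is unique by (I2), since the parts can be replaced, one at a time, by parts with fresh supports. It follows from the definition that the factors of a product can be regrouped, and that a restriction of a product is the product of the restrictions.

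A member of $\Sigma$ is \emph{prime} if it is not a product with two or more factors. A finite set is prime if its type is. The \emph{components} are the connected components of the hypergraph of prime sets.

\begin{lemma}\label{lem:components}
Let $S$ be any structure extending $A$ in which all tuples of at most $r$ distinct elements of $S\setminus A$ have their type over $A$ in $\Sigma$. Then the type of such a tuple is the product of the types of its traces on the components of $S\setminus A$. If $r=\infty$, any two elements of a component lie in a common prime set.
\end{lemma}

\begin{proof}
By induction on its length, every member of $\Sigma$ is a product of prime types. Each factor lies in one component, and it suffices to regroup the factors. For the last assertion, the union of two intersecting prime sets is prime, because a partition of the union into two non-empty parts cuts one of them.
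\end{proof}

\subsection{Borel reducibility}

Countable structures are coded with a subset of $\N$ as domain. An equivalence relation $\mathcal E$ is \emph{Borel reducible} to $\mathcal E'$ if some Borel map $f$ satisfies $x\,\mathcal E\,y\Leftrightarrow f(x)\,\mathcal E'\,f(y)$ for all $x,y$ in the domain of $\mathcal E$. Isomorphism on a class of structures is \emph{Borel complete} if isomorphism of graphs on $\N$ is Borel reducible to it. Isomorphism of countable structures of any countable signature is then reducible to it as well.

Let $\HH_0=\N$ and let $\HH_{n+1}$ be the set of non-empty countable subsets of $\HH_n$. The members of $\HH_n$ are coded by the maps from $\N^n$ to $\N$, and two codes are related by $=_n$ if they code the same object. These relations are Borel and strictly increasing for reducibility, whereas a Borel complete relation is not Borel; see \cite{FS,HKL}.

An \emph{object of level $n$} is obtained from integers and members of $\HH_n$ by forming ordered pairs and finite sets finitely many times.

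\begin{lemma}\label{lem:coding}
Equality of objects of level $n$ is Borel reducible to $=_n$. Equality of countable multisets of such objects is Borel reducible to $=_{n+1}$.
\end{lemma}

\begin{proof}
A multiset is determined by the set of pairs $(s,k)$ such that $s$ occurs at least $k$ times. So the second assertion follows from the first, which is clear for $n=0$. Let $s$ have level $n+1$ and let $A$ be the union of the members of $\HH_{n+1}$ from which it is built. For a finite $u\subseteq A$, obtain $s^u$ by replacing each such member $X$ with $X\cap u$, suitably tagged. The pairs $(u,s^u)$ form a countable set of objects of level $n$. This set determines $s$, because finitely many distinct subsets of $A$ have distinct traces on some finite $u$.
\end{proof}

\subsection{Monadic stability}

A formula $\varphi(\bar x,\bar y)$ has the \emph{order property} in $R$ if some elementary extension of $R$ contains tuples $\bar a_i,\bar b_i$, $i\in\N$, such that $\varphi(\bar a_i,\bar b_j)$ holds for $i<j$ and fails for $i>j$. We use two known results. The first is contained in \cite[Theorem 1.2 and Section 3]{BLex}, where the configuration is called \emph{pre-coding}.

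\begin{theorem}[Braunfeld--Laskowski]\label{thm:BL}
Suppose that $R$ is not monadically stable and that no quantifier-free formula has the order property in $R$. Then there are an existential formula $\psi(\bar x,\bar y,z)$ and, in some model of the universal theory of $R$, tuples $\bar d_s$ and elements $c_{s,t}$, for $s<t$ in $\Q$, such that $\psi(\bar d_s,\bar d_t,c_{s,t})$ holds, while $\psi(\bar d_{s'},\bar d_t,c_{s,t})$ and $\psi(\bar d_s,\bar d_{t'},c_{s,t})$ fail for all $s'<s$ and $t'>t$.
\end{theorem}

The second, from \cite{bodor}, refines \cite{lachlan}.

\begin{theorem}[Bodor]\label{thm:bodor}
The automorphism groups of the finite or countable $\aleph_0$-categorical monadically stable structures form the least isomorphism-closed class of permutation groups which contains the trivial group on one point, and is closed under finite direct products, under $G\mapsto G\wr\Sym(\N)$, and under passing to a closed overgroup in which the given group has finite index.
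\end{theorem}

\section{Trees and markers}\label{sec:markers}

In this section we prove a criterion for Borel completeness, Proposition \ref{prop:criterion}.

Let $T=\Q^{<\omega}$. For a node $w$, the set $T_w$ consists of $w$ and its extensions; these are the nodes \emph{above} $w$. Besides this tree order, $T$ carries the lexicographic order, in which a node precedes its extensions. Fix a partition of $\Q$ into dense sets $Q_v$, $v\in\N$. Given a graph $\Gamma$ on $\N$ and a node $w=(t_1,\dots,t_n)$ with $t_i\in Q_{v_i}$, let $\lab(w)$ be an integer coding $n$ and the type of $(v_1,\dots,v_n)$ in $\Gamma$. Call this labelled tree $T(\Gamma)$. It comes from \cite{FS}. An isomorphism of labelled trees is \emph{admissible} if it preserves the lexicographic order.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[(a)]
\item If $\Gamma\cong\Gamma'$, there is an admissible isomorphism from $T(\Gamma)$ onto $T(\Gamma')$.
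\item If $T(\Gamma)_w$ and $T(\Gamma')_q$ are isomorphic as labelled trees, then $\Gamma\cong\Gamma'$.
\item If $w$ is not the root and $D\subseteq T\setminus T_w$ is finite, then $w$ has infinitely many images under the admissible automorphisms of $T(\Gamma)$ which fix $D$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given an isomorphism $f$, apply to all coordinates an automorphism of $(\Q,\leq)$ which maps each $Q_v$ onto $Q_{f(v)}$.

(b) A node above $w$ and its image define a finite partial isomorphism from $\Gamma$ to $\Gamma'$. These maps have the back-and-forth property.

(c) On the nodes strictly above the parent of $w$, act on the coordinate of index $|w|$ by an automorphism of $(\Q,\leq,(Q_v)_v)$ which fixes the finitely many values taken there by members of $D$.
\end{proof}

A \emph{marked coding} consists of an integer $c$ and a Borel map $\Gamma\mapsto S(\Gamma)$. The domain of the structure $S(\Gamma)$ is the disjoint union of a set $B$ and of finite sets $E(w)$, $w\in T$, and each $E(w)$ contains a set $P(w)$, the \emph{marker} of $w$. We write $E(D)$ for $\bigcup_{w\in D}E(w)$. Four conditions are required.
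\begin{enumerate}[({C}1)]
\item Each admissible isomorphism $\alpha:T(\Gamma)\to T(\Gamma')$ induces an isomorphism $S(\Gamma)\to S(\Gamma')$ which fixes $B$ pointwise and maps $E(w)$ onto $E(\alpha w)$. If $\Gamma=\Gamma'$ and $\alpha w=w$, it fixes $E(w)$ pointwise.
\item We have $|E(w)\setminus P(w)|\leq c<|P(w)|$. The size of $E(w)$ depends only on $\lab(w)$, and sizes corresponding to distinct labels differ by more than $c$.
\item There is a finite set $F_\Gamma$ such that every automorphism of $S(\Gamma)$ fixing $F_\Gamma$ pointwise permutes the markers and preserves the tree order on them.
\item Up to isomorphism, only countably many graphs $\Gamma'$ are \emph{exceptional}, in the sense that some isomorphism from $S(\Gamma')$ onto some $S(\Gamma)$ maps the union of all the markers into a set $B\cup E(D)$ with $D$ finite.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
Isomorphism is Borel complete on every class which contains the range of a marked coding.
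\end{proposition}

\begin{proof}
Isomorphic graphs have isomorphic images, by (C1) and Lemma \ref{lem:tree}(a). Suppose that $S(\Gamma)\cong S(\Gamma')$ and that $\Gamma'$ is not exceptional. We show that $\Gamma\cong\Gamma'$.

Identify the two structures, and write $B',E'(q),P'(q)$ for the sets given by $\Gamma'$. Let $F=F_\Gamma\cup F_{\Gamma'}$. Choose finite non-empty sets $D,D'\subseteq T$, closed under initial segments, such that $F$ is contained both in $B\cup E(D)$ and in $B'\cup E'(D')$.

\begin{claim}\label{claim:inside}
If $P'(q)$ meets $E(w)$ for some $w\notin D$, then $P'(q)\subseteq E(w)$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:inside}.}
It suffices to treat a node $w\notin D$ which is maximal in the tree order among those for which $E(w)$ meets $P'(q)$. Then $F\cup(P'(q)\setminus E(w))$ avoids $E(T_w)$. By Lemma \ref{lem:tree}(c) and (C1), some automorphism $g$ fixes this finite set pointwise and maps $E(w)$ to a set disjoint from $P'(q)$. By (C3) for $\Gamma'$, the set $gP'(q)$ is a marker. It differs from $P'(q)$, so it is disjoint from $P'(q)$. Hence $P'(q)\setminus E(w)$ is empty. \hfill$\Box$

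\medskip
The claim also holds with $\Gamma$ and $\Gamma'$ exchanged. Say that $q\notin D'$ \emph{matches} $w\notin D$ if $P'(q)$ meets $P(w)$. In that case $P'(q)\subseteq E(w)$ and $P(w)\subseteq E'(q)$. So matching is a partial bijection, and the sizes of $E(w)$ and $E'(q)$ differ by at most $c$. By (C2), matching preserves labels. Furthermore, since $|P'(q)|>c\geq|E(w)\setminus P(w)|$, the claim shows that $q\notin D'$ matches $w\notin D$ as soon as $P'(q)$ meets $E(w)$.

As $\Gamma'$ is not exceptional, the union of its markers meets infinitely many sets $E(w)$. Hence some $q$ matches some $w$. Let $q_1$ be above $q$. Suppose that $P'(q_1)$ avoids $E(T_w)$. Then some automorphism fixes $F\cup P'(q_1)$ pointwise and moves $E(w)$ to a set disjoint from $E(w)$. It fixes the marker of $q_1$ and moves the marker of its ancestor $q$, contrary to (C3). Therefore $q_1$ matches a node above $w$.

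This argument is symmetric and applies to every matching pair. So matching is an isomorphism of labelled trees from $T(\Gamma')_q$ onto $T(\Gamma)_w$, and $\Gamma\cong\Gamma'$ by Lemma \ref{lem:tree}(b).

It remains to avoid the exceptional graphs. For $X\subseteq\N$, form $\Gamma_X$ by adding to $\Gamma$ a vertex adjacent to all others, and then a separate cycle of length $n+3$ for each $n\in X$. The map $\Gamma\mapsto\Gamma_X$ preserves and reflects isomorphism, and $\Gamma_X$ determines $X$. By (C4), there is an $X$ for which no $\Gamma_X$ is exceptional. Then $\Gamma\mapsto S(\Gamma_X)$ is a Borel reduction.
\end{proof}

\section{Structures with the order property}\label{sec:order}

\begin{theorem}\label{thm:order}
The conclusion of Theorem \ref{thm:general} holds if some quantifier-free formula has the order property in $R$.
\end{theorem}

\begin{proof}
Work in a sufficiently saturated elementary extension of $R$. Among the quantifier-free formulas $\varphi(\bar x,\bar y)$ \emph{with parameters} which have the order property, choose one with $|\bar x|+|\bar y|$ least. Let $B_0$ consist of $R$ and the parameters of $\varphi$. By Ramsey's theorem and compactness, there is a sequence $(\bar a_t\bar b_t)_{t\in\Q}$, indiscernible over $B_0$, such that $\varphi(\bar a_s,\bar b_t)$ holds for $s<t$ and fails for $s>t$.

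No coordinate of the sequence is constant, since it could otherwise be turned into a parameter. Hence the sets $V_t$ of entries of $\bar a_t\bar b_t$ are pairwise disjoint and avoid $B_0$. Let $R'=B_0\cup\bigcup_tV_t$. For a countable chain $K$, embed $K$ into $\Q$ and put $W(K)=B_0\cup\bigcup_{t\in K}V_t$. This structure does not depend on the embedding.

Given $\Gamma$, let $L$ be the sum, over $T$ ordered lexicographically, of finite chains $I(w)$ with $\lab(w)+2$ elements. Since the lexicographic order is dense, two points of $L$ lie in the same $I(w)$ exactly when the interval between them is finite. Put
\[
S(\Gamma)=W(\Q+\{\bot\}+L+\{\top\}),\qquad E(w)=P(w)=\bigcup_{t\in I(w)}V_t,
\]
and let $B$ be the rest of the domain. Each $S(\Gamma)$ is a sibling of $R'$. Conditions (C1) and (C2) hold with $c=0$.

Let $F$ consist of $V_\bot$, $V_\top$ and the parameters of $\varphi$. All the $\bar a_t$ with $t\in L$ have the same type over $F$. Let $X$ be the set of tuples of $S(\Gamma)$ with this type. Define $Y$ in the same way from the $\bar b_t$.

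\begin{claim}\label{claim:fibre}
Each member of $X$ or $Y$ is contained in a single $V_s$ with $s\in L$. If $\bar x\in X$ lies in $V_s$, if $\bar y\in Y$ lies in $V_t$ and if $s\neq t$, then $\varphi(\bar x,\bar y)$ holds exactly when $s<t$.
\end{claim}

\noindent{\bf Proof of Claim \ref{claim:fibre}.}
View the index chain inside $\Q$. A tuple $\bar x\in X$ avoids $V_\bot\cup V_\top$ and satisfies $\neg\varphi(\bar x,\bar b_\bot)\wedge\varphi(\bar x,\bar b_\top)$. As $t$ runs through the rationals from $\bot$ to $\top$, the truth value of $\varphi(\bar x,\bar b_t)$ can change only at the finitely many $s$ such that $V_s$ meets $\bar x$. For one of them, the formula is false just below $s$ and true just above $s$.

Write $\bar x=(\bar u_s,\bar v)$, where $\bar u_s$ lists the entries in $V_s$, and let $\bar u_t$ be the corresponding tuple of $V_t$. For distinct $t,t'$ close to $s$, the formula $\varphi(\bar u_t,\bar v,\bar b_{t'})$ holds exactly when $t<t'$. So it has the order property with $\bar v$ as parameters, and $\bar v$ is empty by minimality. The same proof applies to $Y$.

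Now let $s<t$, and let $\bar y_\top$ be the tuple of $V_\top$ corresponding to $\bar y$. Using indiscernibility and the definitions of $X$ and $Y$ in turn, we get
\[
\varphi(\bar x,\bar y)\Leftrightarrow\varphi(\bar x,\bar y_\top)\Leftrightarrow\varphi(\bar a_s,\bar y_\top)\Leftrightarrow\varphi(\bar a_\bot,\bar y)\Leftrightarrow\varphi(\bar a_\bot,\bar b_t),
\]
and the last formula is true. If $s>t$, exchange $\bot$ and $\top$. \hfill$\Box$

\medskip
Let $\bar x,\bar x'\in X$ lie in $E(w)$ and $E(w')$. By the claim, $w$ strictly precedes $w'$ lexicographically if and only if infinitely many $\bar y\in Y$ satisfy $\varphi(\bar x,\bar y)\wedge\neg\varphi(\bar x',\bar y)$. So the relation $\varphi$ between $X$ and $Y$ determines the partition of $X$ according to the nodes, and the order of its classes. The same holds for $Y$. A class of $X$ and a class of $Y$ belong to the same node exactly when $\varphi$ takes both truth values on their product.

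Thus $X$, $Y$ and $\varphi$ determine the sets $E(w)$ and their lexicographic order. The sizes of these sets give the labels, hence the lengths of the nodes. They also give the tree order: $w'$ is strictly above $w$ when it follows $w$ and all nodes in the interval $(w,w']$ are longer than $w$. This proves (C3).

Finally, suppose that an isomorphism $h:S(\Gamma')\to S(\Gamma)$ maps all markers into $B\cup E(D)$, with $D$ finite. We may assume that this set contains $h(F)$. Then $h(X)$, $h(Y)$ and the relation between them can be read in the restriction of $S(\Gamma)$ to $B\cup E(D)$, with $h(F)$ named. By the above and Lemma \ref{lem:tree}(b), they determine $\Gamma'$. This restriction is of the form $W(\Q+n)$ with $n$ finite, so there are countably many possibilities. Hence (C4) holds, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Structures without the order property}\label{sec:stable}

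This section is devoted to the remaining case.

\begin{theorem}\label{thm:stable}
The conclusion of Theorem \ref{thm:general} holds if $R$ is not monadically stable and no quantifier-free formula has the order property in $R$.
\end{theorem}

\subsection{A prime set joining two independent elements}

Take the configuration of Theorem \ref{thm:BL}. Write $\psi=\exists\bar u\,\theta(\bar x,\bar y,z,\bar u)$ with $\theta$ quantifier-free, and choose witnesses for the pairs $s<0<t$. The configuration embeds into an elementary extension of $R$. By the product Ramsey theorem and compactness, some elementary extension of $R$ contains an array
\[
(\bar a_i,\bar b_j,c_{ij},\bar u_{ij})_{i\in I,\,j\in J},
\]
where $I$ and $J$ are disjoint copies of $\Q$, with the following properties. The type over $R$ of a finite part of the array depends only on the order type of its indices in $I$ and in $J$. The formula $\theta(\bar a_i,\bar b_j,c_{ij},\bar u_{ij})$ holds. For all $i'<i$, all $j'>j$ and every tuple $\bar u$ of entries of the array,
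\begin{equation}\label{eq:neg}
\neg\theta(\bar a_{i'},\bar b_j,c_{ij},\bar u)\quad\text{and}\quad\neg\theta(\bar a_i,\bar b_{j'},c_{ij},\bar u).
\end{equation}
Let $R'$ consist of $R$ and the entries of the array.

If exchanging two consecutive indices changed the type over $R$ of a finite part of the array, a quantifier-free formula would have the order property. Hence $\Sym(I)\times\Sym(J)$ acts on $R'$ by automorphisms fixing $R$ pointwise, and \eqref{eq:neg} holds for all $i'\neq i$ and $j'\neq j$. Let $\supp(x)$ be the set of indices on which $x$ depends: an index belongs to $\supp(x)$ if $x$ is moved by almost all transpositions involving it. A support contains at most one index from $I$ and at most one from $J$. By \eqref{eq:neg}, $\supp(c_{ij})=\{i,j\}$.

Split $I=I_0\cup I_1$ and $J=J_0\cup J_1$ into infinite sets. Let $B_0$ be the set of elements whose support, possibly empty, lies in $I_0\cup J_0$. Let $U$ be the set of elements with non-empty support contained in $I_1\cup J_1$. Since $B_0\cong R'$, every set between $B_0$ and $R'$ is a sibling of $R'$. We have the following property.

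\begin{itemize}
\item[$(*)$] If $\bar x\equiv_{B_0}\bar x'$ are tuples from $U$, and $\bar y$ is a tuple from $B_0\cup U$ whose support avoids theirs, then $\bar x\bar y\equiv_{B_0}\bar x'\bar y$.
\end{itemize}

Indeed, some permutation of the indices moves $\bar y$ into $B_0$ while fixing $\bar x$, $\bar x'$ and any prescribed finite part of $B_0$. Thus Subsection \ref{sub:products} applies with $A=B_0$ and $r=\infty$.

\begin{lemma}\label{lem:link}
Some prime set $Z\subseteq U$ contains two elements $a,a'$ with disjoint supports.
\end{lemma}

\begin{proof}
Suppose not. Fix $i\in I_1$ and $j\in J_1$, and let $C$ be the component of $c_{ij}$. By Lemma \ref{lem:components}, the supports of the elements of $C$ pairwise intersect. In particular they all meet $\{i,j\}$. A support containing $i$ but not $j$ is disjoint from a support containing $j$ but not $i$. By symmetry we may therefore assume that all of them contain $j$.

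Let $C^*$ be the union of the images of $C$ under $\Sym(I_1)$. It is a union of components, invariant under $\Sym(I_1)$, and it contains no entry of $\bar a_i$. Take $i'\in I_1\setminus\{i\}$. Let $f$ be the identity on $B_0\cup C^*$ and act as the transposition $(i\ i')$ on $U\setminus C^*$. By Lemma \ref{lem:components}, $f$ is a local isomorphism. It fixes $\bar b_j$ and $c_{ij}$, and sends $\bar a_i$ to $\bar a_{i'}$. So $\theta(\bar a_{i'},\bar b_j,c_{ij},f(\bar u_{ij}))$ holds, contrary to \eqref{eq:neg}.
\end{proof}

\subsection{Copying a tree}

Fix $Z,a,a'$ as in Lemma \ref{lem:link}. Put
\[
k=|Z|,\qquad\rho=2k(2k+3),\qquad c=2k(\rho+1),
\]
and choose an integer $m>c+2k(\rho+2)$.

Given $\Gamma$, view $T$ as a graph and add a pendant edge leading into the root. For each node $w$, replace the edge leading into $w$ by a path of length $2m(\lab(w)+1)$, the \emph{path of $w$}. Call the resulting tree $\Delta(\Gamma)$, and call the nodes of $T$ its \emph{hubs}. A vertex is even or odd according to its distance from the hubs.

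Choose pairwise disjoint subsets of $(I_1\cup J_1)\setminus\supp(Z)$ as follows: a copy of $\supp(a)$ for each even vertex, a copy of $\supp(a')$ for each odd vertex, and a copy of the rest of $\supp(Z)$ for each edge. Copies respect the distinction between $I$ and $J$. Each vertex $v$ then carries a translate $a_v$ of $a$ or $a'$. Each edge $e=vv'$ carries a translate $Z_e$ of $Z$, which contains $a_v$ and $a_{v'}$. Put
\[
N=\bigcup_eZ_e,\qquad B=B_0\cup Z,\qquad S(\Gamma)=B\cup N.
\]

We locate each $x\in N$ at a vertex. If $\supp(x)$ is contained in the set chosen for a vertex $v$, let $\loc(x)=v$. Otherwise $x$ belongs to a unique $Z_e$, and $\loc(x)$ is the end of $e$ farther from the pendant vertex. Between $1$ and $k$ elements are located at each vertex. Two elements with intersecting supports have locations at distance at most $2$.

Let $E(w)$ be the set of elements located on the path of $w$, where the first vertex of the path is excluded unless $w$ is the root. An admissible isomorphism induces a permutation of the indices which fixes $I_0\cup J_0\cup\supp(Z)$. So (C1) holds.

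Up to permutations of the indices, $U$ has finitely many tuples of length at most $k$. Hence there are a finite set $F_0\subseteq B_0$ and a finite part $\Phi$ of the signature such that the type over $B_0$ of such a tuple is determined by its $\Phi$-type over $F_0$. Enumerate $Z$, and each $Z_e$ accordingly. All the $Z_e$ have the same $\Phi$-type over $F_0\cup Z$, which is expressed by a formula $\chi$. For $x,y\in S(\Gamma)$, write $x\sim y$ if $x$ and $y$ occur in a common tuple of $S(\Gamma)$ satisfying $\chi$. Let $\delta$ be the distance in the graph $\sim$, and let $\dist$ be the distance in $\Delta(\Gamma)$.

\begin{lemma}\label{lem:distortion}
The set $N$ is a connected component of the graph $\sim$. For $x,y\in N$,
\[
\delta(x,y)-2\ \leq\ \dist(\loc x,\loc y)\ \leq\ 2k\,\delta(x,y).
\]
\end{lemma}

\begin{proof}
The elements of each $Z_e$ are pairwise related. Hence $x\sim a_{\loc x}$, and $a_v\sim a_{v'}$ for adjacent $v,v'$. This gives the first inequality.

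Now let $\bar z$ satisfy $\chi$ and contain some $x\in N$. Its entries are distinct and lie outside $Z$. Let $\bar y'$ list the entries which can be reached from $x$ by a sequence of entries with consecutive supports intersecting. These lie in $N$. Let $\bar x'$ list the other entries. It suffices to show that $\bar x'$ is empty.

Suppose it is not. Let $\bar x,\bar y$ be the corresponding parts of some $Z_e$, and let $\bar y^\circ$ be the part of $Z$ corresponding to $\bar y$. By the choice of $F_0$ and $\Phi$, we have $\bar y'\equiv_{B_0}\bar y\equiv_{B_0}\bar y^\circ$. The support of $\bar x'$ avoids those of $\bar y'$ and $\bar y^\circ$, so $\bar x'\bar y'\equiv_{B_0}\bar x'\bar y^\circ$ by $(*)$. Since both $\bar z$ and $Z_e$ satisfy $\chi$, the four tuples
\[
\bar x\bar y,\qquad\bar x'\bar y',\qquad\bar x'\bar y^\circ,\qquad\bar x\bar y^\circ
\]
have the same $\Phi$-type over $F_0$. Hence $\bar x\bar y\equiv_{B_0}\bar x\bar y^\circ$. But $\bar x$ and $\bar y^\circ$ have disjoint supports, and $Z_e$ is prime. This is a contradiction.
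\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

Call an element of $S(\Gamma)$ \emph{heavy} if it is related by $\sim$ to more than $k(4k+1)$ elements. Call it \emph{quiet} if its $\delta$-distance to every heavy element exceeds $2k+2$. For each hub $w$, the element $a_w$ is heavy. By Lemma \ref{lem:distortion}, every heavy element of $N$ is located within distance $2k$ of a hub. By the same lemma:
\begin{itemize}
\item an element located within distance $2k$ of a hub is not quiet;
\item an element located at distance more than $\rho$ from all hubs is quiet.
\end{itemize}

Consider the graph induced by $\sim$ on the quiet elements of $N$. By the first point, each of its connected components lies in one $E(w)$. By the second, the elements of $E(w)$ located at distance more than $\rho$ from the hubs lie in a single one. Let $P(w)$ be this connected component. Then $|E(w)\setminus P(w)|\leq c$. The choice of $m$ ensures that $|P(w)|>c$ and that distinct labels give sizes $|E(w)|$ differing by more than $c$. So (C2) holds, and the markers are exactly those connected components which have more than $c$ elements.

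Call two markers \emph{close} if their $\delta$-distance is at most $2\rho+4$. If the paths of $w$ and $w'$ share a hub, their markers are close. If they do not, these paths are at distance at least $2m>2k(2\rho+4)$, and the markers are not close. Therefore $w'$ is above $w$ exactly when $P(w)$ lies on the shortest path from the marker of the root to $P(w')$ in the graph of closeness. Condition (C3) follows, with $F_\Gamma$ the union of $F_0$, $Z$ and the marker of the root.

For (C4), let an isomorphism $h:S(\Gamma')\to S(\Gamma)$ map all markers, and also $F_{\Gamma'}$, into $Y=B\cup E(D)$ with $D$ finite. The three relations ``$x\sim y$'', ``$x$ is quiet'' and ``$\delta(x,y)\leq2\rho+4$'' are defined in $S(\Gamma')$ by fixed first order formulas with parameters in $F_0\cup Z$. Transport them by $h$ and restrict them to $Y$. From these restrictions and the image of the marker of the root, one recovers successively the images of all markers. One then recovers their tree order and, from their sizes, their labels. So these data determine $\Gamma'$.

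It remains to count the data. Let $n$ bound the quantifier depth of the three formulas. Let $\bar v$ list the vertices of finitely many edges $e$ such that the sets $Z_e$ cover $E(D)$. On tuples from $Y$, the truth of formulas of depth at most $n$ in $S(\Gamma)$ depends only on the formulas of depth at most $2n$ satisfied by $\bar v$ in $\Delta(\Gamma)$, with parity named.

To see this, transfer a winning strategy in the Ehrenfeucht--Fra\"{\i}ss\'e game on two such trees to the game on the two structures. Answer an element of $B$ by itself. Answer an element of $Z_e$ by playing the two ends of $e$ and taking the corresponding element on the edge obtained. The resulting partial map is induced by a permutation of the indices fixing $B$, so it is a local isomorphism.

For each length of $\bar v$ there are finitely many theories of depth $2n$. There are also countably many choices for the restriction of $h$ to $F_{\Gamma'}$. Thus (C4) holds, and Proposition \ref{prop:criterion} completes the proof. \hfill$\Box$

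\section{Monadically stable structures}\label{sec:ms}

\subsection{Tree groups}

A \emph{tree group of depth $0$} is the trivial group on a finite set. A \emph{tree group of depth at most $d+1$} is a group
\[
H=\prod_{j<n}H_j\wr\Sym(\N)\qquad\text{acting on}\qquad E=K\sqcup\bigsqcup_{j<n}E_j\times\N,
\]
where $n\in\N$, the set $K$ is finite and fixed pointwise, and each $H_j$ is a tree group of depth at most $d$ on a non-empty set $E_j$.

We call $E$ the \emph{cone of level $0$} and $K$ its \emph{kernel}. The sets $E_j\times\{i\}$ are the cones of level $1$, and those with the same $j$ form a \emph{family}. Cones of higher level, with their kernels and families, are defined recursively. Let $\lambda(x)$ be the level of the least cone containing $x$, and $\lambda(x,y)$ that of the least cone containing $x$ and $y$. A structure whose automorphism group contains a tree group is interpretable, with parameters, in a pure set. So it is $\aleph_0$-categorical and $\omega$-stable.

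\begin{lemma}\label{lem:rank}
If $R$ is $\aleph_0$-categorical and monadically stable, then $\Aut(R)$ contains a tree group for which the Lascar ranks in $R$ are given by
\[
\mathrm U(x)=\lambda(x),\qquad\mathrm U(x/y)=\lambda(x)-\lambda(x,y).
\]
In particular, the depth of this group is the rank of $R$.
\end{lemma}

\begin{proof}
We follow the operations of Theorem \ref{thm:bodor}. A finite product of tree groups is a tree group. In a disjoint union, ranks within a summand are unchanged and distinct summands are independent. In infinitely many copies of a structure, the copy containing $x$ is an imaginary of rank $1$. So $\mathrm U(x)$ increases by $1$, while $\mathrm U(x/y)$ is unchanged if $y$ is in the same copy and equals $\mathrm U(x)$ otherwise. Finally, a closed subgroup of finite index is obtained by naming an imaginary algebraic over the empty set, and this changes no rank.
\end{proof}

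\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If $R$ is $\aleph_0$-categorical and monadically stable of rank $d\geq2$, then $=_{d-1}$ is Borel reducible to isomorphism on the siblings of $R$.
\end{proposition}

\begin{proof}
Let $H$ be given by Lemma \ref{lem:rank}. Let $E^*=\{x:\lambda(x)=d\}$. For $\ell<d$, let $\varepsilon_\ell$ be the equivalence relation $\lambda(x,y)\geq\ell$ on $E^*$. These relations can be expressed by ranks, so they are invariant under $\Aut(R)$, hence definable without parameters. Let $q$ exceed by at least $2$ the quantifier depth of their definitions.

Let $S$ be obtained from $R$ by deleting cones of level $d$, while keeping at least $q$ cones in each family. Any element of $R$ can be moved into $S$ by a member of $H$ fixing fewer than $q$ prescribed elements of $S$. By induction on formulas, the definition of $\varepsilon_\ell$ defines in $S$ the restriction of $\varepsilon_\ell$. So an isomorphism between two such sets $S$ preserves all the $\varepsilon_\ell$.

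Fix $x\in E^*$. Call a cone \emph{selected} if it is the image under $H$ of a cone containing $x$. Given $z\in\HH_{d-1}$, we assign values to some selected cones, starting with the value $z$ for $E$. Suppose that a cone of level $\ell<d-1$ has value $y\in\HH_{d-1-\ell}$. Assign each member of $y$ to infinitely many of its selected subcones of level $\ell+1$, and leave infinitely many of them without a value. In a cone of level $d-1$ with value $n\in\N$, keep exactly $q+n$ cones of each family. Keep everything else, and call the result $S_z$.

This construction is Borel in a code for $z$, and two codes for $z$ give isomorphic results. The kernel of $E$ and the cones of level $1$ without a value form a copy of $R$. So $S_z$ is a sibling of $R$.

The finite classes of $\varepsilon_{d-1}$ in $S_z$ correspond to the cones of level $d-1$ with a value. The value $n$ gives the size $b(q+n)$, where $b>0$ is a constant. A class of $\varepsilon_\ell$ corresponds to a cone with a value exactly when it contains such a finite class. For $\ell<d-1$, its value is then the set of the values of the classes of $\varepsilon_{\ell+1}$ inside it. So the isomorphism type of $S_z$ determines $z$.
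\end{proof}

\subsection{The upper bound}

Let $\mathcal K(R)$ be the class of finite or countable structures embeddable into $R$. If $R$ is $\aleph_0$-categorical, a structure belongs to $\mathcal K(R)$ as soon as its finite restrictions do.

\begin{proposition}\label{prop:upper}
If $\Aut(R)$ contains a tree group $H$ of depth at most $d$, where $d\geq1$, then isomorphism on $\mathcal K(R)$ is Borel reducible to $=_{d-1}$.
\end{proposition}

The difficulty is that an isomorphism between two restrictions of $R$ need not respect the cones. We begin with two lemmas, in which $R$ and $H$ are as in the proposition. The first is an analogue, for tree groups, of Frasnay's reduction of chainable structures to a bounded arity \cite{frasnay}.

\begin{lemma}\label{lem:finitesignature}
Some reduct of $R$ to a finite signature has the same local isomorphisms as $R$.
\end{lemma}

\begin{proof}
Compare finite subsets of $E$, labelled from a finite set, by label-preserving inclusion up to the action of $H$. By Higman's theorem \cite{higman} and induction on the depth, this is a well-quasi-order.

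Let $\mathcal P_n$ be the set of finite local isomorphisms of the reduct of $R$ to its first $n$ relations. Let $\mathcal D_n$ be the set of quadruples $(X,A,x,y)$ such that some member of $\mathcal P_n$ has domain $X$, fixes $A\subseteq X$ pointwise and sends $x$ to $y$. View each quadruple as a labelling of $X\cup\{y\}$. The sets $\mathcal D_n$ are then initial segments of our well-quasi-order, and they decrease. So they are constant from some $n_0$ on.

Let $n\geq n_0$ and $f\in\mathcal P_{n_0}$. We prove that $f\in\mathcal P_n$ by induction on the number of points moved by $f$. Let $X$ be its domain, $A$ its set of fixed points, and $x\in X\setminus A$. Some $g\in\mathcal P_n$ with domain $X$ fixes $A$ pointwise and sends $x$ to $f(x)$. The map $f\circ g^{-1}\in\mathcal P_{n_0}$ fixes $A\cup\{f(x)\}$ pointwise, so it moves fewer points than $f$. Hence it belongs to $\mathcal P_n$, and so does $f$.
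\end{proof}

From now on the signature is finite, and $r\geq2$ bounds the arities.

\begin{lemma}\label{lem:blocks}
For every $S\subseteq E$ there are a finite set $F\subseteq S$ and a set of pairwise disjoint cones of positive level, called \emph{blocks}, with the following properties.
\begin{enumerate}[(a)]
\item The blocks avoid $F$, cover $S\setminus F$, and belong to finitely many families.
\item Conditions (I1) and (I2) hold for $A=F$, $U=S\setminus F$ and the bound $r$, where the support of an element consists of its block.
\end{enumerate}
\end{lemma}

\begin{proof}
We declare finitely many cones \emph{open} and build $F$, working level by level. The cone $E$ is open. Let $C$ be an open cone. Put into $F$ the elements of $S$ in its kernel. The cones of a family of $C$ are identified with one another by the wreath product. For each such family, consider each orbit of non-empty tuples of length at most $r$ within a cone. If $S$ realizes the orbit in finitely many cones of the family, open all of them. Otherwise choose $2r$ cones in which $S$ realizes it, and put a realization from each into $F$. Finally, open every cone in the families of $C$ which meets $F$.

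Only finitely many cones are opened at each level. Let the blocks be the maximal cones which are not open. Then (a) holds. An orbit realized by $S$ in a block is realized by $S$ in infinitely many blocks of the same family. This gives (I1).

For (I2), consider an atomic formula. We may discard the entries of $\bar x$, $\bar x'$, $\bar y$ and the elements of $F$ which it does not use. At most $2r$ elements remain. Let $C$ be a block meeting $\bar y$. It contains no remaining element other than entries of $\bar y$. The orbit of the part of $\bar y$ in $C$ is realized inside $F$ in $2r$ cones of the family of $C$. One of them, say $C'$, contains no remaining element. A member of $H$ which moves only points of $C\cup C'$ carries this part of $\bar y$ into $F$, and fixes the other remaining elements.

Repeating this for each block meeting $\bar y$, we move $\bar y$ into $F$ by an automorphism fixing $\bar x$, $\bar x'$ and the parameters used. Since $\bar x\equiv_F\bar x'$, the formula takes the same value on $\bar x\bar y$ and on $\bar x'\bar y$.
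\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:finitesignature}, we may assume that the signature is finite. We use induction on $d$. If $d=1$, the cones of level $1$ are finite. A subset of $E$ is then determined, up to isomorphism, by its trace on the kernel and by the number of cones of each family on which it has each non-empty trace. So there are countably many isomorphism classes. Each of them is Borel, and the result follows.

Let $d\geq2$. To each outcome of Lemma \ref{lem:blocks} we attach a \emph{datum} $\pi$. It consists of:
\begin{itemize}
\item an enumeration of $F$;
\item the finite set $\Sigma$ of types over $F$ and its product operation, as in Subsection \ref{sub:products};
\item the restriction $R_\pi$ of $R$ to the union of $F$ and of one block from each family of blocks, with the elements of $F$ named by unary relations.
\end{itemize}
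There are countably many data. The group $\Aut(R_\pi)$ contains a tree group of depth at most $d-1$. By induction, the members of $\mathcal K(R_\pi)$ have Borel complete invariants in $\HH_{d-2}$, that is, invariants which are computed in a Borel way and characterize them up to isomorphism.

Let $S\in\mathcal K(R)$. A \emph{$\pi$-frame} of $S$ is a tuple $F'$ of the same type as $F$, lying in some extension of $S$, such that:
\begin{enumerate}[(i)]
\item the type over $F'$ of every tuple of at most $r$ distinct elements of $S\setminus F'$ belongs to $\Sigma$, where $F'$ is identified with $F$;
\item for every component $X$ of $S\setminus F'$, the structure $X\cup F'$, with $F'$ named, belongs to $\mathcal K(R_\pi)$.
\end{enumerate}
The frame is \emph{internal} if $F'\subseteq S$. Every $S\in\mathcal K(R)$ has an internal frame: embed $S$ into $R$, apply Lemma \ref{lem:blocks}, and note that each prime set, hence each component, lies in one block.

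Attach to a frame the set of coordinates of $F'$ which lie in $S$, together with the multiset of the invariants of the structures in (ii). By Lemma \ref{lem:coding}, this pair is coded by a member of $\HH_{d-1}$, the \emph{code} of the frame. By Lemma \ref{lem:components}, the datum and the code determine $S$ up to isomorphism.

It remains to select finitely many frames in an invariant way. Enumerate the data, and let $\pi(S)$ be the first one for which $S$ has an internal frame. In the compact space of all types over $S$ of tuples of length $|F|$, let $\mathcal Z(S)$ be the closure of the set of types of internal $\pi(S)$-frames. A failure of (i) or (ii) is witnessed by finitely many elements of $S$. So every member of $\mathcal Z(S)$ is the type of a $\pi(S)$-frame.

Embed $S$ into $R$. Then $\mathcal Z(S)$ is a closed subset of a continuous image of the space of complete first order $|F|$-types over $R$. The latter space is countable and compact, because $R$ is $\omega$-stable. Thus $\mathcal Z(S)$ is a non-empty countable compact space, and its Cantor--Bendixson rank is bounded by a countable ordinal independent of $S$. Its last non-empty derivative $\mathcal Z^*(S)$ is finite.

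The maps $S\mapsto\pi(S)$ and $S\mapsto\mathcal Z(S)$ are Borel. The Cantor--Bendixson derivative is a Borel operation on compact sets (see \cite{kechris}), and the ranks are bounded. So $S\mapsto\mathcal Z^*(S)$ is Borel. All these constructions commute with isomorphisms. Hence the pair formed by $\pi(S)$ and the finite set of codes of the members of $\mathcal Z^*(S)$ characterizes $S$ up to isomorphism. It is an object of level $d-1$, and Lemma \ref{lem:coding} concludes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:main}}\label{sec:proof}

Theorem \ref{thm:general} is the conjunction of Theorems \ref{thm:order} and \ref{thm:stable}.

Let $R$ be $\aleph_0$-categorical. If it is not monadically stable, take $R'$ as in Theorem \ref{thm:general}. This structure lies in a countable elementary extension of $R$, which is isomorphic to $R$. So $R$ and $R'$ have the same siblings, and (a) follows.

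Suppose that $R$ is monadically stable. By Lemma \ref{lem:rank}, its rank $d$ is finite and $\Aut(R)$ contains a tree group of depth $d$. We have $d\geq1$ since $R$ is infinite. By Proposition \ref{prop:upper}, isomorphism on $\mathcal K(R)$, and in particular on the siblings of $R$, is Borel reducible to $=_{d-1}$. For $d\geq2$, the converse reduction is Proposition \ref{prop:lower}. For $d=1$, it amounts to the existence of infinitely many siblings. This holds when $R$ is not finitely partitionable, by \cite[Theorem 1.1]{LPSW}.

The lower bounds use only siblings, and the upper bound holds on all of $\mathcal K(R)$. This gives the last sentence of the theorem. \hfill$\Box$

\section{Conclusion}\label{sec:conclusion}

Without $\aleph_0$-categoricity, the converse of Theorem \ref{thm:general} fails. The disjoint union of infinitely many trees with all degrees infinite is monadically stable, and adding any countable tree to it as a new component yields a sibling. For such structures the list of Theorem \ref{thm:main} may be incomplete.

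\begin{problem}
Which isomorphism relations occur, up to Borel bireducibility, on the siblings of a countable monadically stable structure which is universal for its age?
\end{problem}

Theorem \ref{thm:general} reduces the next question to the monadically stable case.

\begin{problem}
Let $\mathcal C$ be a hereditary class of finite structures, in a finite signature, defined by finitely many forbidden restrictions. Is isomorphism on the countable structures with age contained in $\mathcal C$ always either Borel or Borel complete?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ALTW} D.~Abdi Kalow, C.~Laflamme, A.~Tateno, R.~Woodrow, An example of Tateno disproving conjectures of Bonato--Tardif, Thomasse, and Tyomkyn. Abh. Math. Semin. Univ. Hambg. 93 (2023), 99--131.

\bibitem{BS} J.T.~Baldwin, S.~Shelah, Second-order quantifiers and the complexity of theories. Notre Dame J. Formal Logic 26 (1985), 229--303.

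\bibitem{bodor} B.~Bodor, Classification of $\omega$-categorical monadically stable structures. J. Symbolic Logic 89 (2024); arXiv:2011.08793.

\bibitem{BLsib} S.~Braunfeld, M.C.~Laskowski, Counting siblings in universal theories. J. Symbolic Logic 87 (2022); arXiv:1910.11230.

\bibitem{BLex} S.~Braunfeld, M.C.~Laskowski, Existential characterizations of monadic NIP. arXiv:2209.05120.

\bibitem{frasnay} C.~Frasnay, Quelques probl\`emes combinatoires concernant les ordres totaux et les relations monomorphes. Ann. Inst. Fourier 15 (1965), 415--524.

\bibitem{FS} H.~Friedman, L.~Stanley, A Borel reducibility theory for classes of countable structures. J. Symbolic Logic 54 (1989), 894--914.

\bibitem{higman} G.~Higman, Ordering by divisibility in abstract algebras. Proc. London Math. Soc. (3) 2 (1952), 326--336.

\bibitem{HKL} G.~Hjorth, A.S.~Kechris, A.~Louveau, Borel equivalence relations induced by actions of the symmetric group. Ann. Pure Appl. Logic 92 (1998), 63--112.

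\bibitem{kechris} A.S.~Kechris, Classical descriptive set theory. Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{lachlan} A.H.~Lachlan, $\aleph_0$-categorical tree-decomposable structures. J. Symbolic Logic 57 (1992), 501--514.

\bibitem{LPSW} C.~Laflamme, M.~Pouzet, N.~Sauer, R.~Woodrow, Siblings of an $\aleph_0$-categorical relational structure. arXiv:1811.04185.

\bibitem{MPW} H.D.~Macpherson, M.~Pouzet, R.E.~Woodrow, Countable structures of given age. J. Symbolic Logic 57 (1992), 992--1010.

\bibitem{thomasse} S.~Thomass\'e, Conjectures on countable relations. Manuscript, 2000.

\bibitem{URL} D.~Ulrich, R.~Rast, M.C.~Laskowski, Borel complexity and potential canonical Scott sentences. Fund. Math. 239 (2017), 101--147.

\end{thebibliography}
\end{document}
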